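\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Murmurations of Hecke characters of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field containing the $n$th roots of unity, $n\ge 3$, and let $\xi$ be a Hecke character of $K$. We twist $\xi$ by the $n$th power residue symbols of squarefree elements, and determine the correlation between the root numbers of the twists and their values at primes as large as the conductor. The resulting murmuration density is a series of Bessel functions indexed by $n$th powers. The result is unconditional if $\xi^n\neq1$ or $n\ge5$, and assumes the Generalized Riemann Hypothesis otherwise. It applies to the Gr\"ossencharacters of quartic and sextic twists of CM elliptic curves.

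For the cubic characters of $\mathbb Q(\sqrt{-3})$ weighted by their Gauss sums we also obtain the density unconditionally. At the origin it behaves like $c_*^2y^{1/6}$, where $c_*$ is the constant in Patterson's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Root numbers and coefficients at primes}
In 2022 He, Lee, Oliver and Pozdnyakov \cite{HLOP} observed that the traces of Frobenius of elliptic curves of a given rank oscillate when averaged over a range of conductors. They called these oscillations \emph{murmurations}. Sarnak \cite{Sar} formulated the problem for a general family of $L$-functions. One averages the coefficient at $p$ against the root number, over conductors near $Q$ and primes near $yQ$, and multiplies by $\sqrt p$. The limit $M(y)$, if it exists, is the \emph{murmuration density} of the family. The effect is small: for a single $L$-function it is no larger than the bound that the Generalized Riemann Hypothesis (GRH) gives for the sum over primes.

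Zubrilina \cite{Zub} found the density for newforms of varying level, and Bober, Booker, Lee and Lowry-Duda \cite{BBLL} treated the weight aspect under GRH. Sawin and Sutherland \cite{SS} proved a formula for elliptic curves in which primes are replaced by integers free of small prime factors. Cowan \cite{Cow} derived murmurations from the ratios conjectures.

In degree one, Lee, Oliver and Pozdnyakov \cite{LOP} obtained the density for all Dirichlet characters of prime conductor, and under GRH for real characters. Wang \cite{Wang} treated class group characters, and Gao and Zhao \cite{GZ} treated the quadratic characters of $\mathbb Q(i)$ under GRH. In these families the root number is either constant or can be opened by orthogonality.

Neither is true for characters of a fixed order $n\ge3$, whose root numbers are Gauss sums of order $n$. The closest earlier work is that of Lal\'in, Lee, Oliver and Pozdnyakov \cite{LLOP} on the thin Kummer family of cubic characters over function fields. As far as we know, no density has been found for such a family over a number field, even under GRH. We find it in this paper for the families indexed by squarefree elements.

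\subsection{Cubic characters over the Eisenstein integers}
We begin with the most classical case. Let $K=\mathbb Q(\sqrt{-3})$. For integers $c\equiv1\pmod 3$ of $K$ put
\[
\tilde g(c)=\frac1{\sqrt{Nc}}\sum_{x \bmod c}\Big(\frac xc\Big)_3e^{2\pi i\operatorname{Tr}(x/c)} .
\]
This has modulus $1$ if $c$ is squarefree and vanishes otherwise. The number of squarefree $c\equiv 1\pmod 3$ with $Nc\le X$ is asymptotic to $\delta_3X$, where $\delta_3=\pi/(4\sqrt3\,\zeta_K(2))$. Define
\begin{equation}\label{eq:M3}
M_3(y)=\frac{16\zeta_K(2)}{9}\sqrt y\,\sum_{\mathfrak h}\ \prod_{\substack{\fp\mid\mathfrak h\\ \fp\nmid3}}\Big(1-\frac1{N\fp}\Big)\,J_0\Big(4\pi\sqrt{\frac{yN\mathfrak h^3}{27}}\Big),
\end{equation}
where $\mathfrak h$ runs over the non-zero integral ideals. Series of this kind are always understood as distributions on $(0,\infty)$. They converge rapidly once each term is integrated against a test function.

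\begin{theorem}\label{thm:cubic}
Let $V,W\in C_c^\infty(0,\infty)$. As $X\to\infty$,
\begin{multline*}
\sum_{c\equiv1\ (3)}\overline{\tilde g(c)}\,W\Big(\frac{Nc}X\Big)\sum_{\varpi\equiv1\ (3)}\Big(\frac\varpi c\Big)_3\sqrt{N\varpi}\,\log N\varpi\;V\Big(\frac{N\varpi}X\Big)\\
=\delta_3X^2\iint W(x)V(y)M_3\Big(\frac yx\Big)\,dx\,dy+o(X^2),
\end{multline*}
where $\varpi$ runs over primes.
\end{theorem}

Our proof shows that Theorem \ref{thm:cubic} is equivalent to the smoothed form of Patterson's conjecture \cite{Pat2},
\begin{equation}\label{eq:patterson}
\sum_{\substack{N\varpi\le X\\ \varpi\equiv1\ (3)}}\tilde g(\varpi)\sim\frac65\,c_*\frac{X^{5/6}}{\log X},\qquad c_*=\frac{(2\pi)^{2/3}}{3\Gamma(\frac23)} .
\end{equation}
The smoothed form was proved under GRH by Dunn and Radziwi\l\l\ \cite{DR}, and \eqref{eq:patterson} is proved unconditionally in the preprint \cite{OAI}. We use \eqref{eq:patterson} only for Theorem \ref{thm:cubic}.

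\subsection{Characters of arbitrary order}
Let $n\ge3$, and let $K$ be a number field containing the group $\mu_n$ of $n$th roots of unity. Fix an embedding of $\mu_n$ in $\mathbb C^\times$. Let $\xi$ be a unitary Hecke character of $K$, possibly of infinite order. We normalise it to be trivial on the diagonal copy of $\mathbb R_{>0}$ at the infinite places.

Let $S$ be a finite set of places containing the infinite places, those dividing $n$, and those at which $\xi$ or $K/\mathbb Q$ ramifies. Assume that the ring $\cO_S$ of $S$-integers is principal. Put $K_S=\prod_{v\in S}K_v$ and fix a class $\eta\in K_S^\times/K_S^{\times n}$. Our family consists of the characters
\[
\omega_c=\xi\cdot\Big(\frac c{\cdot}\Big)_n,\qquad c\in\cF=\{c\in\cO_S\text{ squarefree}: c\in\eta\}/\cO_S^{\times n}.
\]
For $v\in S$ the local component $\omega_v$ of $\omega_c$ does not depend on $c$. Let $\mathfrak f$ be the part of the conductor supported on $S$, and put
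\[
q=|d_K|N\mathfrak f,\qquad Q_c=q\,N(c\cO_S),\qquad \gamma(w)=\prod_{v\in S}\frac{L_v(1-w,\overline\omega_v)}{L_v(w,\omega_v)} .
\]
A superscript $S$ means that the Euler factors at $S$ are omitted. The root number $\epsilon(\omega_c)$ is defined by
\begin{equation}\label{eq:hecke}
L^S(w,\omega_c)=\epsilon(\omega_c)\,Q_c^{1/2-w}\gamma(w)L^S(1-w,\overline\omega_c).
\end{equation}
The number of $c\in\cF$ with $Q_c\le X$ is asymptotic to $\delta_\cF X$ for a constant $\delta_\cF>0$.

Let $\rho$ be the residue of $\zeta_K^S$ at $1$. We define a distribution $M$ on $(0,\infty)$ by
\begin{equation}\label{eq:Mdef}
\int M(y)V(y)\,dy=\frac{\zeta_K^S(2)}{\rho}\cdot\frac1{2\pi i}\int_{(1)}\gamma(1-u)\frac{L^S(nu,\overline\xi^n)}{L^S(nu+1,\overline\xi^n)}\,\widetilde V(\tfrac32-u)\,du,
\end{equation}
where $\widetilde V$ is the Mellin transform. If $J$ is the Bessel kernel whose Mellin transform is $\gamma(1-u)$, this reads
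\begin{equation}\label{eq:Mseries}
M(y)=\frac{\zeta_K^S(2)}{\rho}\sqrt y\sum_{0\ne\fk\subset\cO_S}\frac{\varphi(\fk)}{N\fk}\,\overline\xi(\fk)^nJ(yN\fk^n).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $\xi^n\ne1$ or that $n\ge5$. Then for $V,W\in C_c^\infty(0,\infty)$ and every $A>0$,
\begin{multline*}
\sum_{c\in\cF}\overline{\epsilon(\omega_c)}\,W\Big(\frac{Q_c}X\Big)\sum_{\fp}\omega_c(\fp)\sqrt{N\fp}\,\log N\fp\;V\Big(\frac{N\fp}X\Big)\\
=\delta_\cF X^2\iint W(x)V(y)M\Big(\frac yx\Big)\,dx\,dy+O\Big(\frac{X^2}{(\log X)^A}\Big).
\end{multline*}
If $\xi^n=1$ and $n\in\{3,4\}$, the same formula holds under GRH for the Hecke $L$-functions of $K$. It holds unconditionally in these cases when $\widetilde W(\frac12+\frac1n)=0$.
\end{theorem}

We do not remove GRH from the last two cases for general $W$, except in the setting of Theorem \ref{thm:cubic}.

All of these families are expected to have unitary symmetry, so the limiting statistics of their low-lying zeros should not depend on $n$. Their murmurations do.

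\begin{theorem}\label{thm:tail}
Let $V\in C_c^\infty(0,\infty)$ and $\varepsilon>0$. As $Y\to0$,
\[
\int M(Yy)V(y)\,dy=c_\cF\int (Yy)^{\frac12-\frac1n}V(y)\,dy+O(Y^{\frac12-\varepsilon}).
\]
Here $c_\cF=\gamma(1-\frac1n)/n\ne0$ if $\xi^n=1$, and $c_\cF=0$ otherwise. For $M_3$ the same formula holds with $n=3$ and with the constant $c_*^2$.
\end{theorem}

\subsection{Twists of CM elliptic curves}
Consider the following two families.
\[
\begin{array}{c|c|c|c|c}
K&n&E_c&q&C_K\\ \hline
\mathbb Q(i)&4&y^2=x^3-cx&32&12\,\zeta_K(2)\\
\mathbb Q(\sqrt{-3})&6&y^2=x^3+c&36&10\sqrt3\,\zeta_K(2)
\end{array}
\]
Here $c$ runs over the squarefree integers of $K$ that are prime to $n$ and are $n$th powers at each place dividing $n$. Let $\psi_c$ be the Gr\"ossencharacter of $E_c$, so that $\psi_c(\fp)$ is the Frobenius endomorphism at $\fp$. Its $L$-function is that of a newform of weight two and level $qNc$.

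\begin{corollary}\label{cor:cm}
The formula of Theorem \ref{thm:main} holds unconditionally for these families, with $\omega_c(\fp)\sqrt{N\fp}=\psi_c(\fp)$ and
\[
M(y)=C_K\sqrt y\sum_{(k)}\frac{\varphi(k)}{Nk}\Big(\frac{\overline k}{|k|}\Big)^nJ_1\big(4\pi|k|^n\sqrt y\big).
\]
The sum is over the integral ideals $(k)$ prime to $n$.
\end{corollary}

\subsection{Outline of the proof}
For a fixed prime $\fp$, the sum over the family is governed by Kubota's Dirichlet series of Gauss sums twisted by $\fp$. This series has conductor $N\fp\asymp X$, so it can be replaced by two sums of length $\sqrt X$. We then average over $\fp$, much as Jutila \cite{Jut} did for quadratic $L$-functions of prime conductor. The murmuration comes from the first term of the dual sum. Two points need care.

First, the functional equation of Kubota's series involves a matrix that depends on the bad places in a complicated way. We need only one average of its entries. In Section \ref{sec:kubota} we find this average by computing in two ways a residue of the double Dirichlet series of Friedberg, Hoffstein and Lieman \cite{FHL}. On one side Poisson summation removes the Gauss sums, and the frequencies that are $n$th powers give \eqref{eq:Mseries}. For $n=3$ the same frequencies give the constant $c_*^2$ in the dispersion estimate of \cite{DR}.

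Second, if $\xi^n=1$ then Kubota's series can have a pole at $\frac12+\frac1n$. Its residue is a coefficient of a metaplectic theta function, for which no general formula is known. In the cubic case the polar term at a single prime exceeds the murmuration by a factor $X^{1/6}$. We treat the residue with the same approximate functional equation, but we need a stronger estimate for character sums over primes. The large sieve of de Faveri \cite{dF} supplies it for $n\ge5$.

\section{Basic facts about power residue symbols}\label{sec:basic}

From now on an ideal is a non-zero ideal of $\cO_S$, and $(1)$ is the unit ideal. Normalise the Hilbert symbols of order $n$ so that $(u,\varpi_v)_v=(u/\fp_v)_n$ when $v\notin S$, $u$ is a unit at $v$ and $\varpi_v$ is a uniformiser. Put $(a,b)_S=\prod_{v\in S}(a,b)_v$.

For $0\neq c\in\cO_S$, the product $\chi_c=\prod_v(c,\cdot)_v$ is a Hecke character. We have $\chi_c(\fr)=(c/\fr)_n$ for $\fr$ prime to $c$, and we set $\chi_c(\fr)=0$ otherwise. At $v\notin S$ the character $\chi_c$ is ramified exactly when $n\nmid\operatorname{ord}_vc$. For coprime $c,r\in\cO_S$ the reciprocity law is
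\begin{equation}\label{eq:recip}
\Big(\frac cr\Big)_n=(r,c)_S\Big(\frac rc\Big)_n .
\end{equation}

Since $\cO_S$ is principal, the idele group equals $K^\times K_S^\times\prod_{v\notin S}\cO_v^\times$. If $u\in\cO_S^\times\cap K_S^{\times n}$, then $\chi_u$ is trivial on each of these factors. Hence
\begin{equation}\label{eq:units}
\cO_S^\times\cap K_S^{\times n}=\cO_S^{\times n}.
\end{equation}
The \emph{class} of an ideal is the image of a generator in the finite group
\[
\cG=K_S^\times/\cO_S^\times K_S^{\times n}.
\]
As functions on ideals, the characters of $\cG$ are the Hecke characters of order dividing $n$ that are unramified outside $S$.

Let $\kappa\in\cG$ be the image of $\eta$. Lift each element of $\cG$ to $K_S^\times/K_S^{\times n}$, lifting $\kappa$ to $\eta$. By \eqref{eq:units}, each ideal $\fc$ has a generator in the chosen lift of its class, unique up to $\cO_S^{\times n}$. We always denote this generator by $c$. In this way $\cF$ becomes the set of squarefree ideals in $\kappa$, and so
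\begin{equation}\label{eq:delta}
\delta_\cF=\frac{\rho}{q|\cG|\zeta_K^S(2)} .
\end{equation}

Let $\psi=\prod_v\psi_v$ be the standard character of $\mathbb A_K/K$, and put $\psi_S=\prod_{v\in S}\psi_v$. For $\fr=(r)$ define
\begin{equation}\label{eq:G}
G(\fr,\fc)=\frac{(cr,c)_S}{\sqrt{N\fc}}\sum_{x\in(\cO_S/\fc)^\times}\overline{\Big(\frac xc\Big)_n}\,\psi_S\Big(\frac{rx}c\Big),\qquad G(\fc)=G((1),\fc).
\end{equation}
By \eqref{eq:recip} this does not depend on the generator $r$. Clearly $|G(\fr,\fc)|\le\sqrt{N\fc}$. The usual evaluation of Gauss sums modulo prime powers, together with \eqref{eq:recip}, gives
\begin{equation}\label{eq:Gsf}
G(\fr,\fc)=\chi_c(\fr)G(\fc),\qquad |G(\fc)|=1\qquad(\fc\text{ squarefree}).
\end{equation}
It also shows that for a prime $\fp$,
\begin{equation}\label{eq:Gsupp}
G(\fp,\fc)=0\quad\text{unless $\fc$ is squarefree or $\fp^2\mid\fc$}.
\end{equation}
By \eqref{eq:Gsf}, the value $G(\fr,(1))$ depends only on the class $\alpha$ of $\fr$. We denote it by $G_\alpha$.

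\section{Notation and conventions}

The data $n,K,S,\xi,\eta$ are fixed, and implied constants may depend on them. They may also depend on $A,\varepsilon,\theta$ and on the test functions, unless the dependence is displayed. We write $s=\sigma+it$ and
\[
\cL=\log X,\qquad \sigma_0=\tfrac12+\tfrac1n,\qquad \widetilde V(s)=\int_0^\infty V(y)y^{s-1}\,dy .
\]
A function has \emph{polynomial growth} if it is $O((1+|t|)^{O(1)})$ in each vertical strip. A star on a sum restricts it to squarefree ideals. Finally,
\[
L(s)=L^S(ns-\tfrac n2+1,\overline\xi^n),\qquad
\Pi(s)=\begin{cases}(s-\frac12)\big((s-\frac12)^2-\frac1{n^2}\big)&\text{if }\xi^n=1,\\ 1&\text{if }\xi^n\ne1.\end{cases}
\]
The product $\Pi L$ is entire and has polynomial growth.

\section{Poisson summation for Gauss sums}

For a Hecke character $\omega$, let $\gamma_S(w,\omega)=\prod_{v\in S}\gamma(w,\omega_v,\psi_v)$ be the product of Tate's local factors \cite{Tate}. We need Hecke's functional equation for moduli that need not be squarefree.

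\begin{lemma}\label{lem:poisson}
Let $\nu$ be $\xi$ or a character of $\cG$, and let $\fc$ be any ideal. The series
\[
T(w;\nu,\fc)=\sum_\fr\nu(\fr)G(\fr,\fc)N\fr^{-w}
\]
continues to an entire function if $\fc\ne(1)$. If $\fc=(1)$, its only possible pole is a simple one at $w=1$. For $\Re w<0$,
\begin{equation}\label{eq:poisson}
T(w;\nu,\fc)=\gamma_S(w,\nu\chi_c)\,\nu(\fc)N\fc^{1/2-w}\sum_{(\fa,\fc)=1}\overline{\nu\chi_c}(\fa)N\fa^{w-1}.
\end{equation}
Moreover $(w-1)T(w;\nu,\fc)\ll N\fc^{5/2}$, locally uniformly in $\Re w\ge-2$.
\end{lemma}

\begin{proof}
Put $\omega=\nu\chi_c$. For a Schwartz--Bruhat function $f$ on the adeles outside $S$, Tate's global and local functional equations give
\[
Z^S(f,\omega,w)=\gamma_S(w,\omega)Z^S(\widehat f,\overline\omega,1-w).
\]
The left side is entire unless $\omega=1$ and $\widehat f(0)\ne0$, in which case it has a simple pole at $1$ and no other. Choose $f$ so that
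\[
\widehat f(y)=\prod_{v\mid\fc}(c,cy_v)_v\mathbf 1_{c^{-1}\cO_v^\times}(y_v)\prod_{v\notin S,\ v\nmid\fc}\mathbf 1_{\cO_v}(y_v).
\]
Then $\widehat f(0)=0$ if $\fc\neq(1)$. By Fourier inversion, $f$ is supported on integral adeles, and for $r\in\cO_S$ the value $f(r)$ is the sum over $x$ in \eqref{eq:G}. The function $f\omega$ is invariant under units, and $\prod_{v\notin S}\omega_v(r)=\nu(\fr)(r,c)_S$. Therefore
\[
Z^S(f,\omega,w)=(c,c)_S^{-1}\sqrt{N\fc}\;T(w;\nu,\fc).
\]
On the dual side, the places dividing $\fc$ contribute
\[
\prod_{v\mid\fc}\omega_v(c)|c|_v^{w-1}=(c,c)_S^{-1}\nu(\fc)N\fc^{1-w},
\]
and the other places give the sum over $\fa$. This proves \eqref{eq:poisson}.

Only finitely many functions $\gamma_S(w,\nu\chi_c)$ occur as $\fc$ varies. So $T\ll N\fc^{5/2}|w|^{O(1)}$ on $\Re w=-2$, while $T\ll N\fc^{1/2}$ for $\Re w\ge2$. The Phragm\'en--Lindel\"of principle gives the last claim.
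\end{proof}

For $\fc\in\kappa$ the function $\gamma_S(w,\xi\chi_c)$ does not depend on $\fc$. We call it $\gamma_S(w)$. If $\epsilon_S$ is the product of the local root numbers at $S$, then
\begin{equation}\label{eq:gammaS}
\gamma_S(w)=\epsilon_S\,q^{1/2-w}\gamma(w).
\end{equation}
This function is holomorphic in $\Re w<1$, with polynomial growth in closed strips there. Comparing \eqref{eq:poisson} and \eqref{eq:Gsf} with \eqref{eq:hecke}, we find that
\begin{equation}\label{eq:root}
\overline{\epsilon(\omega_c)}=\overline{\epsilon_S}\;\overline\xi(\fc)\,G(\fc)\qquad(c\in\cF).
\end{equation}

\section{Kubota's series in the twist aspect}\label{sec:kubota}

\subsection{The functional equation}
For $\beta\in\cG$ and $\sigma>\frac32$ let
\[
D_\beta(s,\fr,\xi)=\sum_{\fc\in\beta}\overline\xi(\fc)G(\fr,\fc)N\fc^{-s}.
\]
These series are Whittaker coefficients of Eisenstein series on the $n$-fold cover of $\operatorname{GL}_2$. We quote their analytic properties, which are due to Kubota \cite{Kub} and to Kazhdan and Patterson \cite[Chapter II]{KP}. Formulations in terms of ideals are in \cite{FHL}, and for general Hecke characters in \cite{Dia,DT}. The Gauss sums there differ from \eqref{eq:G} by the choice of embedding of $\mu_n$ and by factors depending only on the classes of $\fr$ and $\fc$. This does not affect the statement.

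\begin{prop}\label{prop:KP}
For every ideal $\fr$, the function $\Pi(s)L(s)D_\kappa(s,\fr,\xi)$ is entire of finite order. There are functions $\Phi_{\alpha,\beta}$, indexed by $\alpha,\beta\in\cG$, such that for all $\fr\in\alpha$,
\begin{equation}\label{eq:KP}
L(s)D_\kappa(s,\fr,\xi)=\overline\xi(\fr)N\fr^{1/2-s}\sum_{\beta\in\cG}\Phi_{\alpha,\beta}(s)D_\beta(1-s,\fr,\overline\xi).
\end{equation}
Each $\Phi_{\alpha,\beta}(s)$ is a polynomial in the $N\fp_v^{\pm s}$, for finite $v\in S$, multiplied by
\[
\Lambda(1+\tfrac n2-ns,\xi^n)\prod_{v\mid\infty}\frac{L_v(s+\frac12,\overline\xi_v)}{L_v(ns-\frac n2+1,\overline\xi_v^{\,n})\,L_v(\frac32-s,\xi_v)},
\]
where $\Lambda$ denotes the Hecke $L$-function with all of its local factors.
\end{prop}

The poles of $L_v(s+\frac12,\overline\xi_v)$ are also poles of $L_v(ns-\frac n2+1,\overline\xi_v^{\,n})$. So each $\Pi\Phi_{\alpha,\beta}$ is entire, and by Stirling's formula it has polynomial growth. We use nothing else about these functions.

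The series $D_\beta$ are bounded on $\sigma\ge2$, uniformly in $\fr$. Thus \eqref{eq:KP} and the Phragm\'en--Lindel\"of principle give, in each vertical strip,
\begin{equation}\label{eq:convex}
\Pi(s)L(s)D_\kappa(s,\fr,\xi)\ll N\fr^{\max(3/2,\,1/2-\sigma)}(1+|t|)^{O(1)}.
\end{equation}

\subsection{The first term of the dual sum}
Let $1$ denote the identity of $\cG$, and put
\[
\Phi(s)=\frac1{|\cG|}\sum_{\alpha\in\cG}G_\alpha\Phi_{\alpha,1}(s).
\]

\begin{prop}\label{prop:Phi}
We have
\[
\Phi(s)=\frac1{|\cG|}\,\gamma_S(\tfrac32-s)\,L^S(ns-\tfrac n2,\overline\xi^n).
\]
\end{prop}

\begin{proof}
For $\sigma$ and $\tau=\Re w$ large, define
\[
Z(s,w)=(w-1)(s+w-\tfrac32)\,\Pi(s)L(s)\sum_\fr\xi(\fr)D_\kappa(s,\fr,\xi)N\fr^{-w}.
\]
Following \cite{DGH,FHL}, we continue $Z$ to three tubes and then to their convex hull. By \eqref{eq:convex}, $Z$ is holomorphic in
\[
\Omega_1=\{\tau>\tfrac52,\ \sigma+\tau>\tfrac32\}.
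\]

\subsubsection*{The tube $\Omega_2=\{\sigma>4,\ \sigma+\tau>1\}$}
The sum over $\fr$ equals
\[
\sum_{\fc\in\kappa}\overline\xi(\fc)T(w;\xi,\fc)N\fc^{-s}.
\]
By Lemma \ref{lem:poisson} this continues $Z$ to $\sigma>4$, $\tau>-2$. If also $\tau<-1$, then \eqref{eq:poisson} turns the sum into
\begin{equation}\label{eq:swap}
\gamma_S(w)\sum_\fa\overline\xi(\fa)N\fa^{w-1}\sum_{\substack{\fc\in\kappa\\(\fc,\fa)=1}}\overline{\chi_c}(\fa)N\fc^{1/2-s-w}.
\end{equation}
Write $\fa=(a)$. By \eqref{eq:recip} we have $\chi_c(\fa)=(a,c)_S\chi_a(\fc)$, and $(a,c)_S$ is constant for $\fc\in\kappa$. So the inner sum is a combination of Hecke $L$-functions at $s+w-\frac12$, attached to twists of $\overline{\chi_a}$ by characters of $\cG$. After multiplication by $s+w-\frac32$ it is $O(N\fa)$, locally uniformly in $\sigma+\tau>1$, by the convexity bound. Hence \eqref{eq:swap} continues $Z$ to the rest of $\Omega_2$.

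The inner sum can have a pole only if $\chi_a$ is unramified outside $S$, that is, if $\fa=\fk^n$. Then $\chi_c(\fa)=1$ for $\fc$ prime to $\fa$, and the residue is $\rho\,\varphi(\fk)/(|\cG|N\fk)$. When $w=\frac32-s$,
\[
\sum_\fk\frac{\varphi(\fk)}{N\fk}\,\overline\xi(\fk)^nN\fk^{n(w-1)}=\frac{L^S(ns-\frac n2,\overline\xi^n)}{L(s)} .
\]
It follows that
\begin{equation}\label{eq:res1}
Z(s,\tfrac32-s)=(\tfrac12-s)\Pi(s)\frac{\rho}{|\cG|}\gamma_S(\tfrac32-s)L^S(ns-\tfrac n2,\overline\xi^n)\qquad(\sigma>4).
\end{equation}

\subsubsection*{The tube $\Omega_3=\{\sigma<-3,\ \sigma+\tau>1\}$}
In $\Omega_1\cap\Omega_3$, equation \eqref{eq:KP} gives
\[
Z(s,w)=(w-1)(s+w-\tfrac32)\Pi(s)\sum_{\alpha,\beta}\Phi_{\alpha,\beta}(s)\sum_{\fc\in\beta}\frac{\xi(\fc)}{N\fc^{1-s}}\sum_{\fr\in\alpha}\frac{G(\fr,\fc)}{N\fr^{s+w-1/2}} .
\]
Detect the condition $\fr\in\alpha$ with characters of $\cG$. The bound in Lemma \ref{lem:poisson} then continues $Z$ to $\Omega_3$. By the same lemma, the sum over $\fr$ has a pole only for $\fc=(1)$, where its residue is $\rho G_\alpha/|\cG|$. Therefore
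\begin{equation}\label{eq:res2}
Z(s,\tfrac32-s)=(\tfrac12-s)\Pi(s)\,\rho\,\Phi(s)\qquad(\sigma<-3).
\end{equation}

\subsubsection*{Conclusion}
The function $Z$ is holomorphic on the connected tube $\Omega_1\cup\Omega_2\cup\Omega_3$. By Bochner's theorem \cite{Boc} it extends to the convex hull $\{\sigma+\tau>1\}$. In particular $Z(s,\frac32-s)$ is entire. So the meromorphic functions on the right of \eqref{eq:res1} and \eqref{eq:res2} coincide.
\end{proof}

\section{Character sums over primes}

\subsection{Large sieve inequalities}
Put
\[
\Delta(C,N)=C+N+C^{1-1/n}N^{2/n}+C^{2/n}N^{1-1/n}.
\]

\begin{lemma}\label{lem:sieve}
Let $C,N\ge1$ and $|b_\fb|\le1$. Then
\[
\sideset{}{^*}\sum_{N\fc\le C}\Big|\sum_{N\fb\le N}b_\fb\chi_c(\fb)\Big|^2\ll N\min\big(C^2+N,\ (CN)^\varepsilon\Delta(C,N)\big).
\]
\end{lemma}

\begin{proof}
The $\chi_c$ are distinct ray class characters whose conductors have norm $O(C)$. The first bound is therefore the classical large sieve over $K$ \cite{Hux}.

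De Faveri \cite[Theorem 1.1]{dF}, improving on \cite{BGL} for $n\ge4$, bounds the left side by $O((CN)^\varepsilon\Delta(C,N)\sum|b_\fb|^2)$ when the $b_\fb$ are supported on $n$th power free ideals. His characters differ from ours by factors $\chi_u$ with $u$ in the finite group $\cO_S^\times/\cO_S^{\times n}$, which is harmless. In general write $\fb=\fb_0\mathfrak e^n$ with $\fb_0$ free of $n$th powers, and apply Minkowski's inequality to the sum over $\mathfrak e$. This costs a factor $(\sum_{\mathfrak e}N\mathfrak e^{-n/2})^2\ll1$.
\end{proof}

\subsection{The mean value estimate}
Let $\nu$ be $\xi$ or a character of $\cG$. Define
\[
\vartheta(\fc;\nu,V)=\sum_\fp\nu(\fp)\chi_c(\fp)\log N\fp\;V\Big(\frac{N\fp}X\Big).
\]
We take $V$ to be supported in a fixed compact subset of $(0,\infty)$. We write $\|V\|$ for its $C^k$ norm, where $k$ is large enough in terms of $K$.

\begin{prop}\label{prop:primes}
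Let $\theta>\frac16+\frac1{2n}$ and $A>0$. Then for all $C\ge1$,
\begin{equation}\label{eq:H}
\sideset{}{^*}\sum_{C<N\fc\le2C}|\vartheta(\fc;\nu,V)|\ll\|V\|\,\frac{XC^\theta}{\cL^A}\Big(1+\frac C{\sqrt X}\Big)^2 .
\end{equation}
Under GRH this holds for every $\theta>0$.
\end{prop}

\begin{proof}
We may assume that $\|V\|=1$. Under GRH each term is $O(\sqrt X\log CX)$, which is enough. We turn to the unconditional claim.

For $C>X$ the trivial bound $O(CX)$ suffices. For $C\le\cL^{B}$, with $B$ fixed, the claim follows from the prime number theorem for Hecke characters \cite{Mit}. Indeed $\fc\neq(1)$ and $n\ge3$, so both $\nu\chi_c$ and its square are ramified, and there is neither a pole nor an exceptional zero. We may thus assume that $\cL^B<C\le X$, with $B$ as large as we wish.

Including prime powers costs $O(C\sqrt X)$ in total. With $U=X^{1/3}$, apply Vaughan's identity for the von Mangoldt function on ideals:
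\[
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*(\Lambda_{>U}*1).
\]
The first term does not contribute. Split the third according to whether the variable carrying $\mu_{\le U}*\Lambda_{\le U}$ has norm at most $U$. We are left with sums of two types, all with coefficients $O(\cL)$.

\subsubsection*{Type I sums}
These have the form
\[
\sum_{N\fa\le U}a_\fa\,\nu\chi_c(\fa)\sum_\fb\nu\chi_c(\fb)(\log N\fb)^jV\Big(\frac{N\fa\fb}X\Big),\qquad j\in\{0,1\}.
\]
Mellin inversion and the convexity bound on the imaginary axis show that the inner sum is $O(C^{1/2}X^\varepsilon)$. Their contribution to \eqref{eq:H} is
\begin{equation}\label{eq:typeI}
\ll X^{1/3+\varepsilon}C^{3/2}=X^{1+\varepsilon}C^{1/6}\Big(\frac C{\sqrt X}\Big)^{4/3}.
\end{equation}

\subsubsection*{Type II sums}
In the remaining sums both variables have norm $\gg X^{1/3}$. We split them dyadically and separate them by Mellin inversion of $V$. This leaves $O(\cL)$ products of two sums, of lengths
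\[
N_1\asymp X^{(1-x)/2},\qquad N_2\asymp X^{(1+x)/2},\qquad 0\le x\le\tfrac13 .
\]
We apply Cauchy--Schwarz in $\fc$ and then Lemma \ref{lem:sieve}.

If $C\le X^{1/6}$, then $C^2\ll N_1$, and the first bound of the lemma gives $O(X\cL^{3})$ in total. This is acceptable once $B$ is large. In this range \eqref{eq:typeI} and the prime powers contribute $O(X^{2/3})$.

If $X^{1/6}<C\le\sqrt X$, we use the second bound. The ratio $\Delta(C,N)/N$ decreases with $N$, and $N_1\gg C^{1-x}$, $N_2\gg C^{1+x}$. Comparing the four terms of $\Delta$ and using $n\ge3$, we get
\[
\frac{\Delta(C,N_1)}{N_1}\ll C^{x+(1-2x)/n},\qquad \frac{\Delta(C,N_2)}{N_2}\ll C^{(1-x)/n}.
\]
The two exponents add up to $\frac2n+x(1-\frac3n)\le\frac13+\frac1n$. So the Type II sums contribute
\[
\ll X^{1+\varepsilon}C^{\frac16+\frac1{2n}}.
\]
If $\sqrt X<C\le X$, the same bound holds with an extra factor $C/\sqrt X$, because $\Delta(C,N)\le(C/\sqrt X)\Delta(\sqrt X,N)$. In both of these ranges $C>X^{1/6}$. For small $\varepsilon$ we can therefore absorb $X^\varepsilon\cL^A$ by raising the exponent of $C$ to $\theta$. The same applies to \eqref{eq:typeI} and to the prime powers.
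\end{proof}

\section{Kubota's series averaged over primes}

\subsection{The first moment}
Define
\[
\mathscr D(s)=\Pi(s)L(s)\sum_\fp\xi(\fp)D_\kappa(s,\fp,\xi)\log N\fp\;V\Big(\frac{N\fp}X\Big).
\]
Its main terms come from $\fc=(1)$ on the two sides of \eqref{eq:KP}. They are
\[
\mathscr D_1(s)=a\,\Pi(s)L(s),\qquad \mathscr D_2(s)=\Pi(s)\Phi(s)\widetilde V(\tfrac32-s)X^{3/2-s},
\]
where $a=G((1))\vartheta((1);\xi,V)\ll X$ if $\kappa=1$, and $a=0$ otherwise. The remainder
\[
\mathscr R=\mathscr D-\mathscr D_1-\mathscr D_2
\]
is entire and has polynomial growth.

\begin{prop}\label{prop:R}
Let $A>0$.
\begin{enumerate}
\item For real $t$ we have $\mathscr R(\frac12+it)\ll X\cL^{-A}(1+|t|)^{O(1)}$.
\item Suppose that $\xi^n=1$, and that $n\ge5$ or GRH holds. Then $\mathscr R(\sigma_0)\ll X^{1-1/n}\cL^{-A}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ be the point in question, and put $\lambda=\Re z$. Both claims say that $\mathscr R(z)\ll X^{3/2-\lambda}\cL^{-A}$. Here and below we omit powers of $1+|z|$.

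We have $\frac16+\frac1{2n}<\frac12$ for $n\ge3$, and $\frac16+\frac1{2n}<\frac12-\frac1n$ for $n\ge5$. So in either case \eqref{eq:H} holds with
\[
\theta=1-\lambda\le\tfrac12 .
\]
By Cauchy's theorem,
\[
\mathscr R(z)=\frac1{2\pi i}\Big(\int_{(4)}-\int_{(-3)}\Big)\mathscr R(s)h(s)\,ds,\qquad h(s)=\frac{e^{(s-z)^2}X^{(s-z)/2}}{s-z}.
\]
The integral of $\mathscr D_2h$ over $\sigma=4$ and that of $\mathscr D_1h$ over $\sigma=-3$ are both $O(X^{-1/2})$. It remains to integrate $\mathscr D-\mathscr D_1$ on the first line and $\mathscr D-\mathscr D_2$ on the second.

\subsubsection*{The line $\sigma=4$}
Expand the Dirichlet series. The terms with $\fp^2\mid\fc$ contribute $O(N\fp^{-7})$ to $D_\kappa$, and hence $O(1)$ to the integral. By \eqref{eq:Gsf} and \eqref{eq:Gsupp}, the rest of $\mathscr D-\mathscr D_1$ is
\[
\Pi(s)L(s)\sideset{}{^*}\sum_{(1)\ne\fc\in\kappa}\overline\xi(\fc)G(\fc)\vartheta(\fc;\xi,V)N\fc^{-s}.
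\]
Split this into blocks $C<N\fc\le2C$ with $C=1,2,4,\dots$. By \eqref{eq:H}, the integral of one block over a line with $|\sigma-\lambda|\ge1/\cL$ is
\begin{equation}\label{eq:block1}
\ll X^{1-\lambda/2}C^{1-\lambda}\cL^{1-A}\Big(1+\frac C{\sqrt X}\Big)^2\Big(\frac{\sqrt X}C\Big)^{\sigma}.
\end{equation}
The blocks with $C>\sqrt X$ stay on $\sigma=4$. Together they give $O(X^{3/2-\lambda}\cL^{1-A})$.

Now let $C\le\sqrt X$. In case (1) we move to $\sigma=\frac12+1/\cL$, where \eqref{eq:block1} is $O(X\cL^{1-A})$. In case (2) the factor $\Pi L$ vanishes at $z=\sigma_0$ and cancels the pole of $h$. So we may move to $\sigma=0$, where \eqref{eq:block1} is $O(X^{3/2-\lambda}\cL^{1-A})$.

\subsubsection*{The line $\sigma=-3$}
Insert \eqref{eq:KP} and expand the dual series. The factor $\overline\xi(\fp)$ cancels $\xi(\fp)$, and the terms with $\fp^2\mid\fc$ again contribute $O(1)$. With $V_s(y)=y^{1/2-s}V(y)$, the rest of $\mathscr D$ is
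\[
\Pi(s)X^{1/2-s}\sum_{\alpha,\beta}\Phi_{\alpha,\beta}(s)\sideset{}{^*}\sum_{\fc\in\beta}\frac{\xi(\fc)G(\fc)}{N\fc^{1-s}}\sum_{\fp\in\alpha}\chi_c(\fp)\log N\fp\;V_s\Big(\frac{N\fp}X\Big).
\]
The norm $\|V_s\|$ has polynomial growth. For $\fc=(1)$ and $\fp\in\alpha$ we have $G(\fc)\chi_c(\fp)=G_\alpha$. The prime ideal theorem for ray classes gives
\[
\sum_{\fp\in\alpha}\log N\fp\;V_s\Big(\frac{N\fp}X\Big)=\frac X{|\cG|}\widetilde V(\tfrac32-s)+O(\|V_s\|X\cL^{-A}).
\]
The main terms add up to $\mathscr D_2(s)$. The error is entire in $s$, and we treat it as one more block with $C=1$.

In the other blocks we detect $\fp\in\alpha$ with characters of $\cG$ and apply \eqref{eq:H}. The integral of a block over a line with $|\sigma-\lambda|\ge1/\cL$ is then
\begin{equation}\label{eq:block2}
\ll X^{1-\lambda/2}C^{1-\lambda}\cL^{1-A}\Big(1+\frac C{\sqrt X}\Big)^2\Big(\frac{\sqrt X}C\Big)^{1-\sigma}.
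\end{equation}
The blocks with $C>\sqrt X$ stay on $\sigma=-3$ and are summed as before. For $C\le\sqrt X$ we move to $\sigma=\lambda-1/\cL$. No pole is crossed, and \eqref{eq:block2} becomes $O(X^{3/2-\lambda}\cL^{1-A})$.

There are $O(\cL)$ blocks with $C\le\sqrt X$, and $A$ is arbitrary. This completes the proof.
\end{proof}

\subsection{The sum over the family}
Put
\[
\mathscr S(W,V)=\sideset{}{^*}\sum_{\fc\in\kappa}\overline\xi(\fc)G(\fc)\,\vartheta(\fc;\xi,V)\,W\Big(\frac{N\fc}X\Big).
\]
If $\xi^n\ne1$, let $\mathscr E=0$. If $\xi^n=1$, let
\begin{equation}\label{eq:E}
\mathscr E=\sum_\fp\xi(\fp)\log N\fp\;V\Big(\frac{N\fp}X\Big)\Res_{s=\sigma_0}D_\kappa(s,\fp,\xi)-\frac{\rho\,\gamma_S(1-\frac1n)}{n|\cG|\zeta_K^S(2)}\widetilde V(1-\tfrac1n)X^{1-1/n}.
\end{equation}

\begin{prop}\label{prop:S}
For every $A>0$ we have unconditionally
\begin{multline*}
\mathscr S(W,V)=\frac{X^{3/2}}{|\cG|}\cdot\frac1{2\pi i}\int_{(1)}\gamma_S(1-u)\frac{L^S(nu,\overline\xi^n)}{L^S(nu+1,\overline\xi^n)}\widetilde W(\tfrac12+u)\widetilde V(1-u)\,du\\
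+\widetilde W(\sigma_0)X^{\sigma_0}\mathscr E+O(X^{3/2}\cL^{-A}).
\end{multline*}
If $n\ge5$ or GRH holds, then $X^{\sigma_0}\mathscr E\ll X^{3/2}\cL^{-A}$.
\end{prop}

\begin{proof}
For large $X$ we have $N\fc<N\fp^2$ on the supports of $W$ and $V$. So \eqref{eq:Gsf}, \eqref{eq:Gsupp} and Mellin inversion give
\[
\mathscr S(W,V)=\frac1{2\pi i}\int_{(2)}\frac{\mathscr D_1(s)+\mathscr D_2(s)+\mathscr R(s)}{\Pi(s)L(s)}\widetilde W(s)X^s\,ds .
\]
The term $\mathscr D_1$ contributes $aW(1/X)=0$. By Proposition \ref{prop:Phi}, the term $\mathscr D_2$ contributes the stated integral, with $u=s-\frac12$.

In the term $\mathscr R$ we move to $\sigma=\frac12$. Hecke $L$-functions do not vanish on or to the right of the $1$-line, and their reciprocals grow at most polynomially there. If $\xi^n=1$, the pole of $L$ at $\frac12$ cancels the zero of $\Pi$. Hence the only possible pole of $1/(\Pi L)$ in $\sigma\ge\frac12$ is a simple one at $\sigma_0$, present when $\xi^n=1$. By Proposition \ref{prop:Phi}, the residue of $\mathscr R/(\Pi L)$ at this point is $\mathscr E$. Proposition \ref{prop:R}(1) bounds the new integral, and Proposition \ref{prop:R}(2) bounds $\mathscr E$.
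\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:cm}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $W_1(x)=W(qx)$ and $V_1(y)=\sqrt y\,V(y)$. By \eqref{eq:root}, the sum in the theorem equals $\overline{\epsilon_S}\sqrt X\,\mathscr S(W_1,V_1)$. Apply Proposition \ref{prop:S}. Under each of the hypotheses of the theorem, the term containing $\mathscr E$ vanishes or is absorbed by the error. By \eqref{eq:gammaS} the main term is
\[
\frac{X^2}{q|\cG|}\cdot\frac1{2\pi i}\int_{(1)}\gamma(1-u)\frac{L^S(nu,\overline\xi^n)}{L^S(nu+1,\overline\xi^n)}\widetilde W(\tfrac12+u)\widetilde V(\tfrac32-u)\,du .
\]
By \eqref{eq:Mdef} and \eqref{eq:delta}, this equals $\delta_\cF X^2\iint W(x)V(y)M(y/x)\,dx\,dy$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cm}]
Let $S$ consist of the infinite place and the places dividing $n$. Take $\eta=1$, and let $\xi$ be the unitary character attached to $E_1$. With a suitable embedding of $\mu_n$ we have $\psi_c=\psi_1\chi_c$; see \cite[Chapter 18]{IR}. Also $\xi((k))^n=(k/|k|)^n$, so $\xi^n\ne1$ and Theorem \ref{thm:main} applies.

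The curve $E_1/\mathbb Q$ has conductor $32$ or $36$, and $\xi$ is ramified at each finite place of $S$. Therefore
\[
\gamma(1-u)=(2\pi)^{1-2u}\frac{\Gamma(u+\frac12)}{\Gamma(\frac32-u)} .
\]
For $m\ge0$ and $0<\Re u<\frac14$ there is the classical integral
\begin{equation}\label{eq:bessel}
\int_0^\infty2\pi J_m(4\pi\sqrt y)\,y^{u-1}\,dy=(2\pi)^{1-2u}\frac{\Gamma(u+\frac m2)}{\Gamma(1-u+\frac m2)} .
\end{equation}
So $J(y)=2\pi J_1(4\pi\sqrt y)$ in \eqref{eq:Mseries}, and $C_K=2\pi\zeta_K^S(2)/\rho$. For $\mathbb Q(i)$ we have $\rho=\pi/8$ and $\zeta_K^S(2)=\frac34\zeta_K(2)$. For $\mathbb Q(\sqrt{-3})$ we have $\rho=\pi/(6\sqrt3)$ and $\zeta_K^S(2)=\frac56\zeta_K(2)$.
\end{proof}

\section{Proof of Theorems \ref{thm:cubic} and \ref{thm:tail}}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Take $K=\mathbb Q(\sqrt{-3})$, $n=3$, $\xi=1$ and $S=\{\infty,\ell\}$, where $\ell=\sqrt{-3}$. Then
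\[
\rho=2\pi\cdot3^{-5/2},\qquad\zeta_K^S(2)=\tfrac89\zeta_K(2),\qquad\delta_3=\rho/\zeta_K^S(2).
\]
We have $K_\ell^\times=\ell^{\mathbb Z}\times\mu_6\times(1+3\cO_\ell)$, so $\cG\simeq(1+3\cO_\ell)/(1+9\cO_\ell)$ has order $9$. We may therefore use the generators $c\equiv1\pmod3$ in Section \ref{sec:basic}. By cubic reciprocity the Hilbert symbol at $\ell$ is trivial on pairs from $1+3\cO_\ell$. Hence $G(\fc)=\overline{\tilde g(c)}$ and $\chi_c((\varpi))=(\varpi/c)_3$. The sum in the theorem is thus $\sqrt X$ times the total of $\mathscr S(W,V_1)$ over the nine classes $\kappa$, where again $V_1(y)=\sqrt y\,V(y)$.

\subsubsection*{The main term}
Let $\gamma^*(w)$ be the mean of $\gamma_S(w)$ over these classes. The nine local characters $(c,\cdot)_\ell$ are exactly the characters of $K_\ell^\times/H$, where $H=\pm\ell^{3\mathbb Z}(1+3\cO_\ell)$. For $\Re w<1$, Tate's factor is
\[
\gamma(w,\chi,\psi_\ell)=\lim_{R\to\infty}\int_{|x|\le R}\overline\chi(x)|x|^{-w}\psi_\ell(x)\,dx ,
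\]
where $\cO_\ell$ has volume $3^{-1/2}$. Averaging over the nine characters restricts the integral to $H$.

The character $\psi_\ell$ has conductor $\ell^{-1}\cO_\ell$, so the cosets $\pm\ell^{3j}(1+3\cO_\ell)$ with $j\le-2$ contribute nothing. On the cosets with $j\ge-1$ we have $\psi_\ell=1$; for $j=-1$ this holds because $\ell^{-3}$ has trace zero. Each coset has volume $3^{-5/2-3j}$. Including the factor at infinity, we obtain
\begin{equation}\label{eq:gammastar}
\gamma^*(1-u)=(2\pi)^{1-2u}\frac{\Gamma(u)}{\Gamma(1-u)}\cdot\frac2{3^{5/2}}\sum_{j\ge-1}3^{-3ju}\qquad(\Re u>0).
\end{equation}
By \eqref{eq:bessel} the corresponding kernel is
\[
J(y)=2\rho\sum_{j\ge0}J_0\Big(4\pi\sqrt{3^{3j}y/27}\Big).
\]
Inserting this in \eqref{eq:Mseries} and writing $\mathfrak h=\ell^j\fk$ gives \eqref{eq:M3}. In other words, $M_3$ is given by \eqref{eq:Mdef} with $\gamma^*$ in place of $\gamma$. The integrals in Proposition \ref{prop:S} therefore add up to the main term of the theorem.

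\subsubsection*{The polar term}
From \eqref{eq:gammastar} and $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$ we get
\begin{equation}\label{eq:cstar}
\tfrac13\gamma^*(\tfrac23)=\frac{(2\pi)^{1/3}\Gamma(\frac13)}{3^{3/2}\Gamma(\frac23)}=\frac{(2\pi)^{4/3}}{9\Gamma(\frac23)^2}=c_*^2 .
\end{equation}
Patterson's evaluation of the cubic theta coefficients \cite{Pat1} gives
\[
\Res_{s=5/6}\sum_{\kappa\in\cG}D_\kappa(s,(\varpi),1)=\delta_3\,c_*\,\tilde g(\varpi)N\varpi^{-1/6}.
\]
See also \cite{HB}, and \cite[Proposition 5.2]{DR} for the series restricted to $c$ prime to $\varpi$. So the nine quantities \eqref{eq:E}, formed with $V_1$, add up to
\begin{equation}\label{eq:Etotal}
\delta_3c_*\Big(\sum_{\varpi\equiv1\ (3)}\frac{\tilde g(\varpi)\log N\varpi}{N\varpi^{1/6}}V_1\Big(\frac{N\varpi}X\Big)-c_*\widetilde{V_1}(\tfrac23)X^{2/3}\Big).
\end{equation}
By Proposition \ref{prop:S}, the theorem holds for all $V$ and $W$ if and only if \eqref{eq:Etotal} is $o(X^{2/3})$ for all $V$. This follows from \eqref{eq:patterson} by partial summation.
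\end{proof}

\begin{remark}
Under GRH, Proposition \ref{prop:S} bounds \eqref{eq:Etotal} directly. The constant that results agrees with the theorem of \cite{DR}, which is an independent check on Proposition \ref{prop:Phi}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Replacing $M(y)$ by $M(Yy)$ multiplies the integrand in \eqref{eq:Mdef} by $Y^{1/2-u}$. Move the contour to $\Re u=\varepsilon$, where we may assume $\varepsilon<\frac1n$. The functions $\gamma(1-u)$ and $1/L^S(nu+1,\overline\xi^n)$ are holomorphic in $\Re u>0$. So we cross a pole only if $\xi^n=1$. It lies at $u=\frac1n$ and contributes
\[
\tfrac1n\gamma(1-\tfrac1n)\,Y^{1/2-1/n}\,\widetilde V(\tfrac32-\tfrac1n).
\]
Local $L$-factors of unitary characters are finite and non-zero in the right half-plane, so $\gamma(1-\frac1n)\ne0$. The remaining integral is $O(Y^{1/2-\varepsilon})$. For $M_3$ we argue in the same way with $\gamma^*$, and use \eqref{eq:cstar}.
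\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} V. Blomer, L. Goldmakher and B. Louvel, \emph{$L$-functions with $n$-th-order twists}, Int. Math. Res. Not. IMRN (2014), 1925--1955.

\bibitem{BBLL} J. Bober, A. R. Booker, M. Lee and D. Lowry-Duda, \emph{Murmurations of modular forms in the weight aspect}, arXiv:2310.07746.

\bibitem{Boc} S. Bochner, \emph{A theorem on analytic continuation of functions in several variables}, Ann. of Math. \textbf{39} (1938), 14--19.

\bibitem{Cow} A. Cowan, \emph{Murmurations and ratios conjectures}, arXiv:2408.12723.

\bibitem{Dia} A. Diaconu, \emph{Mean square values of Hecke $L$-series formed with $r$-th order characters}, Invent. Math. \textbf{157} (2004), 635--684.

\bibitem{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. \textbf{139} (2003), 297--360.

\bibitem{DT} A. Diaconu and Y. Tian, \emph{Twisted Fermat curves over totally real fields}, Ann. of Math. \textbf{162} (2005), 1353--1376.

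\bibitem{DR} A. Dunn and M. Radziwi\l\l, \emph{Bias in cubic Gauss sums: Patterson's conjecture}, Ann. of Math. \textbf{200} (2024), 967--1057.

\bibitem{dF} A. de Faveri, \emph{Optimal large sieve for fixed order characters}, arXiv:2610.04045.

\bibitem{FHL} S. Friedberg, J. Hoffstein and D. Lieman, \emph{Double Dirichlet series and the $n$-th order twists of Hecke $L$-series}, Math. Ann. \textbf{327} (2003), 315--338.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Murmurations of quadratic Hecke $L$-functions of the Gaussian field}, arXiv:2607.20853.

\bibitem{HLOP} Y.-H. He, K.-H. Lee, T. Oliver and A. Pozdnyakov, \emph{Murmurations of elliptic curves}, arXiv:2204.10140.

\bibitem{HB} D. R. Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. \textbf{120} (2000), 97--124.

\bibitem{Hux} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields. II}, Proc. London Math. Soc. (3) \textbf{21} (1970), 108--128.

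\bibitem{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem{Jut} M. Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis \textbf{1} (1981), 149--161.

\bibitem{KP} D. A. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984), 35--142.

\bibitem{Kub} T. Kubota, \emph{On automorphic functions and the reciprocity law in a number field}, Kinokuniya, Tokyo, 1969.

\bibitem{LLOP} M. Lal\'in, K.-H. Lee, T. Oliver and A. Pozdnyakov, \emph{Murmurations of quadratic and cubic characters over function fields}, arXiv:2608.01337.

\bibitem{LOP} K.-H. Lee, T. Oliver and A. Pozdnyakov, \emph{Murmurations of Dirichlet characters}, arXiv:2307.00256.

\bibitem{Mit} T. Mitsui, \emph{Generalized prime number theorem}, Jpn. J. Math. \textbf{26} (1956), 1--42.

\bibitem{OAI} OpenAI, \emph{An unconditional first moment for cubic Gauss sums}, preprint, September 2026, \texttt{github.com/openai/math}.

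\bibitem{Pat1} S. J. Patterson, \emph{A cubic analogue of the theta series}, J. Reine Angew. Math. \textbf{296} (1977), 125--161.

\bibitem{Pat2} S. J. Patterson, \emph{On the distribution of Kummer sums}, J. Reine Angew. Math. \textbf{303/304} (1978), 126--143.

\bibitem{Sar} P. Sarnak, \emph{Letter to Drew Sutherland and Nina Zubrilina on murmurations and root numbers}, August 2023.

\bibitem{SS} W. Sawin and A. V. Sutherland, \emph{Murmurations for elliptic curves ordered by height}, arXiv:2504.12295.

\bibitem{Tate} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem{Wang} Z. Wang, \emph{Murmurations of Hecke $L$-functions of imaginary quadratic fields}, arXiv:2503.17967.

\bibitem{Zub} N. Zubrilina, \emph{Murmurations}, arXiv:2310.07681.

\end{thebibliography}

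\end{document}
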